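\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\begin{center}
{\Large\bf When Can Leptonic $CP$ Violation be Large}

{\Large\bf in a $2\leftrightarrow 3$ Symmetric Model? An Exact Solution}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Koide--Nishiura model, in which a 2-3 symmetry is broken by one
phase of the Majorana mass matrix, is solved exactly. We include a
phase $\alpha$ which the symmetry allows in the charged lepton mass
matrix. We obtain the invariant $J$ in closed form, and a necessary
and sufficient condition on the neutrino masses and mixing. In an
explicit region containing the present best fits, we prove that every
Dirac phase with $\cos\delta\le 0$, including $\delta=\pm\pi/2$, can be
realized, and only with $\sin\alpha\neq0$. If $\alpha$ and the symmetry
breaking phase are both maximal, four parameters reproduce the four
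precisely measured oscillation quantities. The solution favored by the
data then gives $\sin^2\theta_{23}=0.5165\pm0.0007$ and
$\delta=222^\circ\pm6^\circ$.
\end{abstract}

\vspace{3mm}
\noindent{\large\bf 1 \ Introduction}

After the JUNO measurement \cite{JUNO}, four of the six neutrino
oscillation parameters are known to a few percent or better. For
normal ordering, the global fit \cite{Bari} gives
$\Delta m^2_{31}=2.509\times10^{-3}$ eV$^2$ and
$$
s_{12}^2=0.3047(55),\quad s_{13}^2=0.02218(56),\quad
r\equiv\frac{\Delta m^2_{21}}{\Delta m^2_{31}}=0.02975(34),
\eqno(1.1)
$$
where $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. The other
two parameters have the $1\sigma$ ranges $s_{23}^2=0.470$--$0.538$ and
$\delta=189^\circ$--$242^\circ$. An independent fit \cite{Valencia}
finds $s_{23}^2=0.546^{+0.017}_{-0.024}$ and
$\delta=(194^{+22}_{-20})^\circ$. We ask whether a 2-3 flavor symmetry
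\cite{23sym}, broken only by a phase, can fix these two.

Building on Ref.~\cite{KNMKF}, Koide and Nishiura \cite{KN} proposed
the Majorana mass matrix
$$
M_\nu=\begin{pmatrix}
0&a&a\\ a&be^{i(\phi+\chi)}&-c\\ a&-c&be^{i(\phi-\chi)}
\end{pmatrix},
\eqno(1.2)
$$
with real $a,b,c$. The phase $\chi$ breaks the symmetry. For the
charged leptons we take the most general Hermitian, 2-3 symmetric
matrix with a vanishing $(1,1)$ element,
$$
M_e=P\begin{pmatrix}
0&a_e&a_e\\ a_e&b_e&-d_e\\ a_e&-d_e&b_e
\end{pmatrix}P^\dagger,\qquad P={\rm diag}(e^{-i\alpha},1,1).
\eqno(1.3)
$$
As in Ref.~\cite{KN}, the state which is odd under
$2\leftrightarrow3$ is the $\tau$, and both matrices are given at the
scale $M_Z$.

Ref.~\cite{KN} treated the case $\alpha=0$ numerically. With
$\chi=\pi/2$, $ac<0$, and $\phi$ chosen to maximize the rephasing
invariant $J$, it predicted $0.0046\le s_{13}^2\le0.0098$. This is
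excluded by Eq.~(1.1). It does not follow that the mass matrices
themselves are excluded, and we shall see that they are not.

Several related schemes have been analyzed. Breaking by phases was
studied in Ref.~\cite{phase} for the case in which the exchanged
states are $\nu_\mu$ and $\nu_\tau$. In a suitable basis, Eq.~(1.2) has
the two-zero form $A_2$, whose mass ratios are known exactly when $M_e$
is diagonal \cite{twozero}. Charged lepton corrections to a given
neutrino mixing matrix are treated in Ref.~\cite{sumrule}, and zeros in
both mass matrices in Ref.~\cite{fourzero}. The work closest to our
predictions is that of Yang \cite{Yang}. It combines a phase $\pi/2$
for the first generation with otherwise real matrices, and obtains
$\delta\simeq203^\circ$ with $\theta_{23}$ as an input. To our
knowledge, the model (1.2)--(1.3), which has both a non-diagonal $M_e$
and phases that cannot be factored out of $M_\nu$, has not been solved.

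In Sec.~2 we solve it for arbitrary $(a,b,c,\phi,\chi,\alpha)$, show
when large $CP$ violation is possible, and derive predictions for both
$\theta_{23}$ and $\delta$. Sec.~3 is a summary. The inequalities
needed in Sec.~2C are proved in the Appendix.

\vspace{3mm}
\noindent{\large\bf 2 \ Lepton mixing matrix}

The matrix (1.3) is diagonalized by $U_e=PR_1R_3$ \cite{KNMKF,KN},
where
$$
R_1=\frac1{\sqrt2}\begin{pmatrix}\sqrt2&0&0\\0&1&-1\\0&1&1\end{pmatrix},
\qquad
R_3=\begin{pmatrix}c_e&s_e&0\\-s_e&c_e&0\\0&0&1\end{pmatrix},
$$
$s_e=\sin\theta_e$, $c_e=\cos\theta_e$ and
$\tan\theta_e=\sqrt{m_e/m_\mu}$. We use $\theta_e=3.936^\circ$
\cite{KN} and write
$$
\varepsilon=\tan\theta_e=0.068804,\quad \sigma=s_ec_e=0.068480,\quad
k=\cos2\theta_e=0.990577 .
$$
Let $M_\nu=U_\nu DU_\nu^T$ with $D={\rm diag}(m_1,m_2,m_3)$. Put
$T={\rm diag}(1,1,i)R_1^TP^\dagger$ and $V=TU_\nu$. Apart from the
unphysical phase of its $\tau$ row, the lepton mixing matrix
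$U_e^\dagger U_\nu$ is
$$
U=R_3^TV .
\eqno(2.1)
$$
With $A=\sqrt2a$ and $w=be^{i\phi}$, multiplication gives
$$
N\equiv TM_\nu T^T=VDV^T=\begin{pmatrix}
0&Ae^{i\alpha}&0\\
Ae^{i\alpha}&-c+w\cos\chi&w\sin\chi\\
0&w\sin\chi&-c-w\cos\chi
\end{pmatrix}.
\eqno(2.2)
$$

\vspace{2mm}
\centerline{\bf A. \ Masses and $J$ versus the phase parameters}

Define $S=b^2+c^2$ and $g=2bc\cos\phi$. The elements of
$H=NN^\dagger=VD^2V^\dagger$ are
$$
\begin{array}{lll}
H_{11}=A^2, & H_{22}=A^2+S-g\cos\chi, & H_{33}=S+g\cos\chi,\\[1mm]
H_{23}=-g\sin\chi,\ & H_{12}=Ae^{i\alpha}(w^*\cos\chi-c),\ &
H_{13}=Ae^{i\alpha}w^*\sin\chi .
\end{array}
\eqno(2.3)
$$
The $m_i^2$ are the roots of $\lambda^3-I_1\lambda^2+I_2\lambda-I_3$.
Here $I_1={\rm Tr}\,H$, $I_2$ is the sum of the squared moduli of the
cofactors of $N$, and $I_3=|\det N|^2$. Thus
$$
I_1=2(A^2+S),\quad I_2=\tfrac14I_1^2-g^2+2A^2g\cos\chi,\quad
I_3=A^4|c+w\cos\chi|^2 .
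\eqno(2.4)
$$
In the charged lepton mass basis, $R_3^THR_3$ has the off-diagonal
elements
$$
\begin{array}{c}
H_{e\mu}=\sigma(H_{11}-H_{22})+k\,{\rm Re}H_{12}+i\,{\rm Im}H_{12},\\[1mm]
H_{e\tau}=c_eH_{13}-s_eH_{23},\qquad H_{\mu\tau}=s_eH_{13}+c_eH_{23}.
\end{array}
\eqno(2.5)
$$
The invariant $J={\rm Im}(U_{e1}U_{\mu2}U_{e2}^*U_{\mu1}^*)$ obeys
$J\Delta={\rm Im}(H_{e\mu}H_{\mu\tau}H_{\tau e})$, where
$\Delta=\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}$ \cite{J}. Since
$H_{23}$ is real, Eq.~(2.5) gives
$$
J\Delta=kH_{23}{\rm Im}(H_{12}H_{13}^*)
+\sigma\big[(|H_{13}|^2-H_{23}^2){\rm Im}H_{12}
+(H_{22}-H_{11})H_{23}{\rm Im}H_{13}\big].
$$
Inserting Eq.~(2.3), we obtain
$$
\begin{aligned}
J&=\frac{Ab^2\sin^2\chi}{\Delta}\,f,\\
f&=kAc^2\sin2\phi+\sigma\sin(\phi-\alpha)\,(2cS\cos\phi-A^2b\cos\chi)\\
&\quad+\sigma c\sin\alpha\,(4c^2\cos^2\phi-A^2).
\end{aligned}
\eqno(2.6)
$$
The denominator is fixed by the discriminant of the cubic,
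$$
\Delta^2=I_1^2I_2^2-4I_2^3-4I_1^3I_3+18I_1I_2I_3-27I_3^2 .
\eqno(2.7)
$$

For $\alpha=0$ and $\chi=\pi/2$, Eq.~(2.6) reduces to
$J\Delta=Ab^2c\,(kAc+\sigma S)\sin2\phi$. The position of the maximum
of $|J|$ in $\phi$ is therefore independent of the sign of $ac$, as was
seen numerically in Ref.~\cite{KN}. For $(a,b,c)=(\mp0.27,1,0.95)$ and
$\phi=13^\circ$ we find $\Delta=1.973$ and $J=0.0185$, $0.0395$. These
agree with the two maxima, $0.018$ and $0.039$, quoted there.

\vspace{2mm}
\centerline{\bf B. \ Exact condition on the observables}

We next solve the inverse problem. In the standard parametrization of
$U$, the quantities $z_i=e^{i\delta}(U_{\mu i}/U_{ei})^*$ are
$$
z_1=-ve^{i\delta}-\zeta,\qquad z_2=ue^{i\delta}-\zeta,\qquad
z_3=s_{23}\cot\theta_{13},
\eqno(2.8)
$$
where
$$
u=\frac{c_{23}}{c_{13}}\cot\theta_{12},\qquad
v=\frac{c_{23}}{c_{13}}\tan\theta_{12},\qquad
\zeta=s_{23}\tan\theta_{13}.
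$$
We assume $U_{ei}\ne0$ and $\varepsilon|z_i|<1$, as the data require.
Then the following holds.

{\it The masses $m_i$ and the mixing parameters $\theta_{ij},\delta$
arise from the model (1.2)--(1.3) if and only if, for some real $A$ and
$\omega$,}
$$
m_i^2=A^2\ell_i(\omega),\qquad
\ell_i=\left|\frac{Z_i-\varepsilon}{1+\varepsilon Z_i}\right|^2,\qquad
Z_i=z_ie^{i\omega}\qquad(i=1,2,3).
\eqno(2.9)
$$

To see that Eq.~(2.9) is necessary, note that the matrix (2.1) differs
from the standard form by phases of its rows and columns. Hence
$(U_{\mu i}/U_{ei})^*=Z_i$ with a common $\omega$, and $V=R_3U$ gives
$$
V_{1i}=c_eU_{ei}(1+\varepsilon Z_i^*),\qquad
V_{2i}=c_eU_{ei}(Z_i^*-\varepsilon).
\eqno(2.10)
$$
The first row of $NV^*=VD$ reads $Ae^{i\alpha}V_{2i}^*=m_iV_{1i}$.
Taking the modulus gives Eq.~(2.9).

Conversely, suppose that Eq.~(2.9) holds with $A>0$. We construct the
parameters in three steps.

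(1) Rephase the $e$ row of $U$ so that $(U_{\mu i}/U_{ei})^*=Z_i$, and
put $V=R_3U$. Choose the column phases so that $V_{1i}V_{2i}\ge0$; this
fixes the Majorana phases. Then $m_iV_{1i}=AV_{2i}^*$. By unitarity,
$N=VDV^T$ has $N_{1j}=A\sum_iV_{2i}^*V_{ji}=A\delta_{2j}$.

(2) Rephase the third row of $V$ so that $H_{23}$ is real. Then
multiply $V$ by a common factor $e^{i\alpha/2}$ so that
${\rm Tr}\,N\equiv-2c$ is real. Only row phases of $U$ have changed,
and the first row of $N$ is now $(0,Ae^{i\alpha},0)$.

(3) Write $N_{22}=-c+B$, $N_{33}=-c-B$ and $N_{23}=C$. Then
$H_{23}=-2c\,{\rm Re}\,C+2i\,{\rm Im}(BC^*)$, so $BC^*$ is real.
Therefore $B=w\cos\chi$ and $C=w\sin\chi$ for a complex $w$ and a real
$\chi$. This is the form (2.2), and the proof is complete.

Eliminating $A$, we find that the oscillation data are subject to one
equation,
$$
\Phi(\omega)\equiv\ell_2-(1-r)\ell_1-r\ell_3=0,\qquad
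A^2=\frac{\Delta m^2_{31}}{\ell_3-\ell_1}>0 .
\eqno(2.11)
$$
Each root determines the masses, the Majorana phases and a set of model
parameters. In particular, Eqs.~(2.2) and (2.3) give
$$
\cot\chi=\frac{H_{22}-H_{11}-H_{33}}{2H_{23}},\qquad
Ac\,e^{i\alpha}=H_{13}\cot\chi-H_{12},
\eqno(2.12)
$$
and the double beta decay mass is
$m_{ee}=|2\sigma Ae^{i\alpha}-s_e^2N_{22}|$.

For $\varepsilon=0$, Eq.~(2.9) becomes the known mass relation of the
texture $A_2$ \cite{twozero}. The correction is not small, because
$\varepsilon z_3\simeq0.3$. It changes $\ell_3$ by about a factor of
four as $\omega$ goes from $0$ to $\pi$.

\vspace{2mm}
\centerline{\bf C. \ Condition for large $CP$ violation}

Consider the region
$$
\begin{array}{ll}
0.286\le s_{12}^2\le0.322,\quad & 0.0204\le s_{13}^2\le0.0240,\\[1mm]
0.44\le s_{23}^2\le0.59, & 0.028\le r\le0.0313 .
\end{array}
\eqno(2.13)
$$
It contains the $3\sigma$ ranges of both fits \cite{Bari,Valencia} for
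normal ordering. For these angles $\ell_3$ is the largest $\ell_i$ at
every $\omega$ [Eq.~(A.3)], so the model forbids inverted ordering.
Define
$$
Q=\frac{rz_3^2}{u^2}
=\frac{r\,c_{13}^4}{s_{13}^2}\tan^2\theta_{12}\tan^2\theta_{23}.
\eqno(2.14)
$$
The two best fits have $Q=0.54$ and $Q=0.67$. At the central values
(1.1), $Q\ge1/2$ means $s_{23}^2\ge0.471$. In the Appendix we prove the
following, with no assumption on $\phi$ or $\chi$.

{\it Let the observables lie in the region (2.13), with
$\cos\delta\le0$.}

{\it (i) They cannot be obtained with $\alpha=0$ and $ac\le0$.}

{\it (ii) If $Q\ge1/2$, they cannot be obtained with $\sin\alpha=0$,
whatever the sign of $ac$.}

{\it (iii) If $Q\ge1/2$, they can always be obtained with some
$\sin\alpha\ne0$.}

The half plane $\cos\delta\le0$ contains both maximal values
$\delta=\pm\pi/2$ and the $1\sigma$ ranges of both fits. For $Q\ge1/2$,
the phases $\phi$ and $\chi$ alone cannot reach it, whereas the
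symmetry-preserving phase $\alpha$ opens all of it. For $Q<1/2$ we
claim only (i).

\vspace{2mm}
\centerline{\bf D. \ Predictions for maximal phases}

We now set $\chi=\pi/2$ as in Ref.~\cite{KN}. We use units with
$\Delta m^2_{31}=1$, so that $m_i^2=(x,\,x+r,\,x+1)$ and the $I_n$ are
known polynomials in $x$. Eq.~(2.4) becomes
$$
g^2=\tfrac14I_1^2-I_2,\qquad S=\tfrac12I_1-A^2,\qquad c^2=I_3/A^4,\qquad
b^2=S-c^2 .
\eqno(2.15)
$$
For given masses, the $|U_{ei}|^2$ are uniquely fixed by $H_{ee}$ and
by $(H^2)_{ee}-H_{ee}^2=|H_{e\mu}|^2+|H_{e\tau}|^2$. Put
$$
E=s_{13}^2+rs_{12}^2c_{13}^2,\qquad
W=s_{13}^2+r^2s_{12}^2c_{13}^2-E^2 .
$$
Then $\theta_{12}$ and $\theta_{13}$ are reproduced if and only if
$$
x+E=A^2+s_e^2S+2\sigma Ac\cos\alpha,
\eqno(2.16)
$$
$$
\begin{aligned}
W={}&(\sigma S+kAc\cos\alpha)^2+A^2c^2\sin^2\alpha\\
&+c_e^2A^2b^2+s_e^2g^2+2\sigma Agb\cos(\alpha-\phi).
\end{aligned}
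\eqno(2.17)
$$
The same two moments for the $\tau$ row are $S$ and $A^2b^2+g^2$. They
give
$$
|U_{\tau3}|^2=\frac{(S-x)(S-x-r)+A^2b^2+g^2}{1-r},\qquad
|U_{\tau2}|^2=\frac{S-x-|U_{\tau3}|^2}{r}.
\eqno(2.18)
$$
These determine $\theta_{23}$ and $\cos\delta$, since
$|U_{\tau3}|=c_{13}c_{23}$ and
$|U_{\tau2}|=|c_{12}s_{23}+s_{12}c_{23}s_{13}e^{i\delta}|$.

The quark mixing data favor the value $\pi/2$ for the analog of
$\alpha$ \cite{FX,KN}, and Ref.~\cite{Yang} carried this value over to
the leptons. We therefore take $\alpha=\pm\pi/2$, which leaves the four
parameters $a,b,c,\phi$. By sign changes we may assume $A,c,g>0$.
Eq.~(2.16) gives
$$
A^2=(x+E-\tfrac12s_e^2I_1)/c_e^2 ,
$$
so all quantities in Eq.~(2.15) are explicit functions of $x$.
Eq.~(2.17) states that $b\sin\phi\sin\alpha=Y_1$, and the definition of
$g$ states that $b^2\sin^2\phi=Y_2$, where
$$
Y_1=\frac{W-\sigma^2S^2-A^2(S-s_e^2b^2)-s_e^2g^2}{2\sigma Ag},\qquad
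Y_2=b^2-\frac{g^2}{4c^2}.
\eqno(2.19)
$$
The model is thus reduced to the single equation $Y_1(x)^2=Y_2(x)$.

The numbers below were evaluated by hand from these formulas. The
central values (1.1) give $E=0.031044$ and $W=0.021480$. The function
$c^2(x)$ is increasing, and $Y_2\ge0$ requires $c^2$ to be near $g/2$.
Across the resulting window we find
\begin{center}
\begin{tabular}{c|rrrrrrr}
$10^3x$ & 6 & 7 & 8 & 9 & 10 & 11 & 12\\ \hline
$10^3Y_1^2$ & 35.6 & 21.2 & 10.7 & 3.9 & 0.5 & 0.3 & 3.1\\
$10^3Y_2$ & $-14.4$ & 1.2 & 8.4 & 10.2 & 8.5 & 4.6 & $-0.9$
\end{tabular}
\end{center}
The two crossings are the solutions I and II of Table 1.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|cccc}
 & I & II & R & M\\ \hline
$\alpha$ & $-90^\circ$ & $90^\circ$ & $0$ & $-90^\circ$\\
$\phi$ & $-10.8^\circ$ & $-5.2^\circ$ & $-6.0^\circ$ & $-11.3^\circ$\\
$a/b$ & 0.266 & 0.322 & $-0.447$ & 0.295\\
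$c/b$ & 0.940 & 1.240 & 1.209 & 1.007\\
$b$ [meV] & 25.6 & 22.1 & 22.1 & 24.7\\
$x$ & 0.00820 & 0.01158 & 0.02879 & 0.01075\\ \hline
$s_{13}^2$ & input & input & input & 0.0250\\
$s_{23}^2$ & 0.5165 & 0.522 & 0.552 & 0.520\\
$\delta$ & $222^\circ$ & $350^\circ$ & $313^\circ$ & $241^\circ$\\
$J$ & $-0.022$ & $-0.006$ & $-0.024$ & $-0.031$\\
$m_1$ [meV] & 4.5 & 5.4 & 8.5 & 5.2\\
$\sum m_i$ [meV] & 64.6 & 66.0 & 71.4 & 65.6\\
$m_{ee}$ [meV] & 1.3 & 1.4 & 1.8 & 1.4
\end{tabular}
\end{center}
\caption{Solutions with $\chi=\pi/2$. Each has a mirror solution with
the opposite signs of $\alpha$, $\phi$, $\delta$ and $J$. We list the
one with $J<0$.}
\end{table}

Solution II lies at the edge of the $3\sigma$ range of $\delta$ in both
fits, so the data select solution I. Its intermediate values are
$$
A^2=0.036934,\quad S=0.49024,\quad g^2=0.23107,\quad c^2=0.23000 .
$$
Eq.~(2.18) gives $|U_{\tau3}|^2=0.47277$ and $|U_{\tau2}|^2=0.3115$,
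and hence $\cos\delta=-0.743$. There are two independent checks.
Eq.~(2.6) gives $\sin\delta=-0.669$. Eq.~(2.9) with
$\omega=113.7^\circ$ gives $\ell_i=(0.222,\,1.027,\,27.3)$, which
returns $r=0.0297$.

Raising $s_{12}^2$, $s_{13}^2$ and $r$ in turn by the errors in
Eq.~(1.1) shifts $\delta$ by $-4.6^\circ$, $+4.1^\circ$ and
$-1.6^\circ$. Adding such shifts in quadrature at fixed $\theta_e$, we
obtain
$$
s_{23}^2=0.5165\pm0.0007,\qquad \delta=222^\circ\pm6^\circ,\qquad
J=-0.022\pm0.003 .
\eqno(2.20)
$$
The values of $s_{23}^2$ and $\delta$ lie within the $1\sigma$ ranges
of Ref.~\cite{Bari} and within the $2\sigma$ ranges of
Ref.~\cite{Valencia}.

Column R solves Eqs.~(2.15)--(2.17) in the original setting $\alpha=0$,
$ac<0$. Thus the matrices of Ref.~\cite{KN} can reproduce the measured
$\theta_{13}$ once $J$ is no longer maximized. In accordance with
statement (i), this solution has $\cos\delta>0$. Its $\delta$ is outside
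the $2\sigma$ ranges of both fits, but inside the $3\sigma$ ranges.

Finally, we impose the maximal $CP$ violation hypothesis of
Ref.~\cite{KN}, in the form $\partial J/\partial\phi=0$, at
$\alpha=\pm\pi/2$. Three parameters remain, and $\theta_{13}$ becomes
an output. For $\chi=\pi/2$, only $I_2$ depends on $\phi$ in Eq.~(2.4).
By Eqs.~(2.6) and (2.7), the condition is
$$
\frac1f\frac{\partial f}{\partial\phi}
=4b^2c^2\sin2\phi\;\frac{I_1^2I_2-6I_2^2+9I_1I_3}{\Delta^2}.
\eqno(2.21)
$$
Following solution I as $s_{13}^2$ is varied, we meet this condition at
column M, where both sides equal $-5.1$. It gives
$$
s_{13}^2=0.025\pm0.001 .
\eqno(2.22)
$$
This is $13\%$, or about $2.5\sigma$, above the measured value. With
the same number of parameters, Ref.~\cite{KN} obtained
$s_{13}^2\simeq0.007$, which is too small by a factor of three.

\vspace{3mm}
\noindent{\large\bf 3 \ Summary}

We have solved the model (1.2)--(1.3) without approximation.
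Eq.~(2.6) gives $J$ for all values of the parameters, and Eq.~(2.9)
characterizes exactly the masses and mixings which the model can
produce. In the region (2.13) with $Q\ge1/2$, every $\delta$ with
$\cos\delta\le0$ is attainable, and it requires a complex charged
lepton mass matrix.

For $\chi=|\alpha|=\pi/2$ the model has four parameters. This is one
fewer than the texture $A_2$ with diagonal $M_e$ \cite{twozero} or the
four-zero scheme of Ref.~\cite{Yang}, so it fixes $\theta_{23}$ as well
as $\delta$. The favored solution gives Eq.~(2.20), with
$m_1\simeq4.5$ meV and $m_{ee}\simeq1.3$ meV. The value of $\alpha$ is
a hypothesis, and the branch and the sign of $\delta$ are chosen by the
data. The count of two branches rests on the tabulation in Sec.~2D. The
three-parameter version (2.22) is in mild tension with experiment.

The result (2.20) can be tested in long-baseline experiments. It would
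be excluded by $\theta_{23}$ in the first octant, or by a confirmation
of $s_{23}^2\simeq0.55$. The sum $\sum m_i\simeq65$ meV is at the level
of the $95\%$ cosmological limit, 64 meV in the $\Lambda$CDM model
\cite{DESI}, so cosmology provides a second test.

\vspace{4mm}
\centerline{\large\bf Appendix}

We prove statements (i)--(iii), in units with $\Delta m^2_{31}=1$. In
the region (2.13),
$$
\begin{array}{c}
0.938\le u\le1.197,\quad 0.409\le v\le0.523,\quad 0.400\le v/u\le0.475,\\[1mm]
0.095\le\zeta\le0.121,\quad 4.23\le z_3\le5.33,\\[1mm]
s_{13}^2z_3\ge0.0937,\quad |U_{e2}|^2|z_2|\le0.385 .
\end{array}
\eqno(A.1)
$$
The last bound follows from
$|U_{e2}|^2|z_2|\le c_{13}s_{12}c_{12}c_{23}+s_{12}^2s_{13}c_{13}s_{23}$.
We shall use the form
$$
\ell_i=\frac{|Z_i|^2+\varepsilon^2-2\varepsilon\,{\rm Re}Z_i}
{1+\varepsilon^2|Z_i|^2+2\varepsilon\,{\rm Re}Z_i}.
\eqno(A.2)
$$
Since $|z_1|\le0.644$ and $|z_2|\le1.318$, the triangle inequality
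gives, for all $\omega$ and $\delta$,
$$
\ell_1\le0.557,\qquad \ell_2\le2.33,\qquad \ell_3\ge10.38 .
\eqno(A.3)
$$
Any solution therefore has $A^2\le0.102$, $m_1^2\le0.057$,
$m_2^2\le0.089$ and $|A|m_2\le0.096$. For $j\ne l$ we also use
$H_{jl}=V_{j3}V_{l3}^*+rV_{j2}V_{l2}^*$, in which the last term has
modulus at most $r/2\le0.0157$.

\vspace{2mm}
{\it Step 1. If $\sin\alpha=0$, then $\omega$ is close to $0$ or
$\pi$.} We may take $\alpha=0$, with $A$ of either sign. The modulus
$|V_{23}|$ lies between $c_ec_{13}s_{23}\mp s_es_{13}$, so that
$0.413\le|V_{23}|^2\le0.593$. Hence
$$
|H_{22}-H_{11}-H_{33}|
=\big|(2|V_{23}|^2-1)+r(2|V_{22}|^2-1)-m_1^2\big|\le0.263,
$$
$$
|H_{23}|\ge(c_ec_{13}s_{23}-s_es_{13})c_{13}c_{23}-r/2\ge0.455 .
$$
By Eq.~(2.12), $|\cot\chi|\le0.29$.

The lower $2\times2$ block of $N$ is a normal matrix with eigenvalues
$-c\pm w$. Both have modulus at least $|b\sin\phi|$. Thus
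$\|N\xi\|\ge|b\sin\phi|\,\|\xi\|$ on a two-dimensional subspace, and
the min-max principle gives $|b\sin\phi|\le m_2$. It follows that
$$
|{\rm Im}H_{12}|=|Ab\sin\phi\cos\chi|\le0.29\,|A|m_2 .
$$
On the other hand, Eq.~(2.10) gives
${\rm Im}H_{12}=s_{13}^2z_3\sin\omega+r|U_{e2}|^2\,{\rm Im}Z_2$.
Therefore
$$
|\sin\omega|\le\frac{0.0121+0.29\,|A|m_2}{0.0937}\le0.43,\qquad
|\cos\omega|\ge0.9 .
\eqno(A.4)
$$

\vspace{2mm}
{\it Step 2. If $\cos\delta\le0$, $|\sin\omega|\le0.43$ and
$\cos\omega>0$, then $\Phi>0$.} Here $\cos(\delta+\omega)\le0.43$, so
that
$$
\begin{array}{ll}
{\rm Re}Z_2\le0.43u-0.0855,\quad & |Z_2|^2\ge u^2+0.009,\\[1mm]
{\rm Re}Z_1\ge-0.43v-0.121,\quad & |Z_1|^2\le v^2+0.0147 .
\end{array}
$$
Eqs.~(A.1) and (A.2) then give
$$
\ell_2\ge\frac{u^2-0.0592u+0.0255}{1.0674}\ge0.904u^2,
$$
$$
\ell_1\le\frac{v^2+0.0592v+0.0361}{0.952}\le1.43v^2\le0.323u^2 .
$$
From ${\rm Re}Z_3\ge0.9z_3$ and $z_3\le5.33$ we have $\ell_3\le15.5$.
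Hence $\Phi\ge0.581\times0.938^2-0.0313\times15.5>0.02$.

\vspace{2mm}
{\it Step 3. A solution with $\alpha=0$ and $\cos\omega\le-0.9$ has
$ac>0$.} By Eq.~(2.10),
$$
{\rm Re}(V_{13}V_{23}^*)=c_e^2s_{13}^2
\big[(1-\varepsilon^2)z_3\cos\omega+\varepsilon(z_3^2-1)\big]\le-0.049,
$$
$$
|V_{13}|^2\le s_{13}^2(1+\varepsilon^2z_3^2-1.8\,\varepsilon z_3)
\le0.117^2 .
$$
With $|V_{33}|\le0.741$, these imply ${\rm Re}H_{12}\le-0.033$ and
$|H_{13}|\le0.103$. Eq.~(2.12) gives $Ac\ge0.033-0.29\times0.103>0$.
Steps 1--3 prove (i).

\vspace{2mm}
{\it Step 4. If $\cos\delta\le0$, $Q\ge1/2$, $|\sin\omega|\le0.25$ and
$\cos\omega<0$, then $\Phi<0$.} Now $\cos\omega\le-0.968$. Eq.~(A.2)
gives $\ell_3\ge(1.024/0.522)z_3^2\ge1.96z_3^2$, so that
$$
r\ell_3\ge1.96\,Qu^2\ge0.98u^2 .
$$
Put $X=-\cos\delta\ge0$. Then $|Z_2|^2=u^2+\zeta^2+2u\zeta X$ and
${\rm Re}Z_2\ge u(0.968X-0.25)+0.968\zeta$. Using
$\zeta^2+\varepsilon^2-1.936\,\varepsilon\zeta\le0.0033$, we obtain
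$$
\ell_2\le\frac{1.041u^2+0.109\,uX}{0.971+0.133\,uX}\le1.073u^2 .
$$
The last step holds because $0.109/0.133<1.073u^2$. Finally,
$|Z_1-\varepsilon|\ge v-|\zeta+\varepsilon e^{-i\omega}|\ge v-0.058$
and $|1+\varepsilon Z_1|\le1.045$. Hence
$\ell_1\ge(0.821v)^2\ge0.107u^2$. Together,
$$
\Phi\le(1.073-0.968\times0.107-0.98)\,u^2<0 .
$$

\vspace{2mm}
{\it Step 5. Proof of (ii) and (iii).} Let $\cos\delta\le0$ and
$Q\ge1/2$, and suppose that a solution with $\sin\alpha=0$ exists. By
Steps 1 and 2, it has $\cos\omega\le-0.9$. Eq.~(A.2) then gives
$\ell_3\ge32.8$, so that $A^2\le0.0311$, $m_2^2\le0.0487$ and
$|A|m_2\le0.039$. The first inequality of Eq.~(A.4) now gives
$|\sin\omega|\le0.25$. By Step 4 we have $\Phi<0$, which contradicts
Eq.~(2.11). This proves (ii).

Steps 2 and 4 make no assumption on $\alpha$, and they give
$\Phi(0)>0>\Phi(\pi)$. The continuous function $\Phi$ therefore has a
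root, at which $\ell_3>\ell_1$ by Eq.~(A.3). The construction of
Sec.~2B turns this root into mass matrices of the form (1.2)--(1.3). By
(ii), they have $\sin\alpha\ne0$. This proves (iii).

\end{document}
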